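# The exact shape of the Fisher–KPP front driven by a line of fractional diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-time behaviour of the road–field model with fractional diffusion on the road, up to an error that tends to zero uniformly in the half-plane. On the road, the solution converges to a limiting profile whose position we find with its exact constant. This answers a question of Berestycki, Coulon, Roquejoffre and Rossi. In the field, the front realises every KPP travelling wave, and one explicit phase locates all of it. In oblique directions, Bramson's delay is replaced by $(\frac52+2\alpha)\log t-\log\log t$.

## 1. Introduction

Let $0<\alpha<1$, $D,\mu,\nu>0$ and $k\ge0$. We study the solution $W=(v,u)$ of
$$
\begin{cases}
\partial_tv-\Delta v=f(v), & x\in\mathbb R,\ y>0,\\
\partial_tu+D(-\partial_{xx})^\alpha u=\mu(v|_{y=0}-u)-ku, & x\in\mathbb R,\\
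-\partial_yv|_{y=0}=\nu(u-v|_{y=0}), & x\in\mathbb R.
\end{cases}\tag{1}
$$
Here $f$ is smooth and strictly concave, $f(0)=f(1)=0$ and $f'(0)=1$. The initial data are continuous, nonnegative, compactly supported and not both zero. After rescaling time, space and $u$, this is the model of [1], the nonlocal version of the road–field model of [2]. We write
$$p=1+2\alpha,\qquad g(s)=s-f(s),\qquad G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}.$$

### Previous results

Berestycki, Coulon, Roquejoffre and Rossi [1] proved that the front lies at $|x|=e^{t/p+o(t)}$ on the road, and at $y=2t+o(t)$ along every ray into the field. They asked [1, §4.2] whether the position $t^{-3/(2p)}e^{t/p}$ given by the linearised system is correct. Their simulations suggested that $u$ converges at this scale.

The best result I know is that of Chalmin and Roquejoffre [3]. For $k=0$, they place the front on the road between $t^{-3/(2p)-\varepsilon}e^{t/p}$ and $Ct^{-3/(2p)}e^{t/p}$, and leave the sharp lower bound open. In the field I know of no improvement on [1].

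Sharper results concern equations without a road. They include the fractional KPP equation [4, 5], the delay $\frac32\log t$ on the line [6], and the delay $2\log t$ in the plane [7, 8]. On the line, a double logarithm appears in the Bramson shift of small initial data [9].

### The new result

**Travelling waves.** For $0\le\lambda\le1$, let $\phi_\lambda$ be the increasing solution of
$$
\lambda^2\phi''-(1+\lambda^2)\phi'+f(\phi)=0,\quad \phi(-\infty)=0,\quad\phi(+\infty)=1,\quad \int_{\mathbb R}e^{-\xi}g(\phi(\xi))\,d\xi=1.\tag{2}
$$
The last condition fixes the translate. For $\lambda>0$, the function $\phi_\lambda((1+\lambda^2)t-\lambda y)$ is the KPP wave of speed $\lambda+1/\lambda$. For $\lambda=0$ it solves $\phi'=f(\phi)$.

**The road profile.** Put
$$\sigma=1+k+\mu,\qquad y_0=\frac{\sigma}{\nu(1+k)},\qquad \varphi(y)=\Big(y+y_0,\ y_0-\frac1\nu\Big).$$
Section 2 shows that (1) has a unique nonnegative $x$-independent solution $\mathcal W=(V(s,y),U(s))$, defined for all times $s\in\mathbb R$, such that
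$$\mathcal W(s,y)=e^s\varphi(y)+O(e^{2s+\varepsilon y})\quad\text{for every }\varepsilon>0.\tag{3}$$
It increases from $0$ to the positive steady state $W_\infty=(V_\infty,U_\infty)$.

**Amplitudes.** Let $J_0=D\,\Gamma(1+2\alpha)\sin(\pi\alpha)/\pi$, so that $J_0|x|^{-p}$ is the jump kernel of the road. Let $d(q)=(q^2+\sigma)(q+\nu)-\mu\nu$ and $m(t)=\int u(t,x)\,dx$. Define
$$
a(\lambda)=\frac{\nu J_0}{\sqrt{4\pi}\,d(\lambda)}\int_0^\infty e^{-(1+\lambda^2)t}m(t)\,dt,\qquad
\beta=\frac1{4\sqrt\pi}\lim_{t\to\infty}\iint_{y>0}(y-2t)e^{y-2t}v\,dx\,dy .
$$

**Phases.** For $t\ge2$ put $\rho=\sqrt{x^2+t}$, $\ell=p\log\rho$ and $\lambda(t,y)=\min(1,y/2t)$. Define
$$\Theta_\star(t,x)=t-\tfrac32\log t-p\log|x|+\log a(0),$$
$$
e^{\Theta(t,x,y)}=\frac{y+y_0}{t^{5/2}}\;e^{t-y^2/4t}\,\Big(a(\lambda(t,y))\,\ell e^{-\ell}+\beta\,G_t(x)\Big).\tag{4}
$$

**Theorem.** *The numbers $a(\lambda)$, $0\le\lambda\le1$, and $\beta$ are well defined, finite and positive. Moreover:*

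*(i) For every $Y>0$,*
$$\lim_{t\to\infty}\ \sup_{x\ne0,\ 0\le y\le Y}\big|W(t,x,y)-\mathcal W(\Theta_\star(t,x),y)\big|=0.$$

*(ii) Away from the road,*
$$\lim_{\min(t,Y)\to\infty}\ \sup_{x\in\mathbb R,\ y\ge Y}\big|v(t,x,y)-\phi_{\lambda(t,y)}(\Theta(t,x,y))\big|=0.$$

Together, the two statements cover the whole half-plane.

**Corollary.** *Let $t\to\infty$. If $u(t,x)=h\in(0,U_\infty)$, then*
$$|x|\sim\big(a(0)e^{-U^{-1}(h)}\big)^{1/p}\;t^{-3/(2p)}e^{t/p}.$$
*If $v(t,x,y)=h\in(0,1)$ and $y\to\infty$, the following hold, with $\xi_\lambda=\phi_\lambda^{-1}(h)$.*

1. *At height $y=r\sqrt t$ with $r>0$,*
$$|x|^p\sim a(0)e^{-\xi_0}\,re^{-r^2/4}\,t^{-1}e^t.$$
2. *At height $y=2\lambda t$ with $0<\lambda<1$,*
$$|x|^p\sim2\lambda(1-\lambda^2)a(\lambda)e^{-\xi_\lambda}\,t^{-1/2}e^{(1-\lambda^2)t}.$$
3. *On a ray $x=ry$ with $r\neq0$,*
$$y=2t-\Big(\frac52+2\alpha\Big)\log t+\log\log t+\log\frac{2p\,a(1)}{|2r|^p}-\xi_1+o(1).$$
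4. *In the region $x^2\le(4\alpha-\varepsilon)\,t\log t$,*
$$y=2t-2\log t-\frac{x^2}{4t}+\log\frac\beta{\sqrt\pi}-\xi_1+o(1).$$

In particular, the front at height $\sqrt{2t}$ is ahead of the front on the road by a factor of order $t^{1/(2p)}$.

### Method

For $y/2t$ bounded away from $1$, we reduce (1) to a one-dimensional road–field system with a source. The study of such a one-dimensional system was suggested in [3].

The main difficulty is the range $y/2t\to1$, where linearisation gives the wrong answer. There we treat the nonlinear term as part of a signed source for the heat equation. An exact reflection identity, with a mirror adapted to the observation point, then gives sharp asymptotics from upper bounds that lose logarithms.

Dirichlet barriers and matching at a small power of $t$ are ideas from [10, 11]. The zero-mass identity in Lemma 9 is related to the integral identities of [12].

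## 2. Preliminaries

For a pair $W=(v,u)$ and a scalar function $F$, the inequality $W\le F(y)$ means $v\le F(y)$ and $u\le F(0)$. Limits are taken along arbitrary sequences $(t,x,y)$. We omit the index and pass to subsequences freely. Constants may depend on the data.

We use three known facts.

* System (1) has a unique bounded solution, classical for $t>0$, with $0\le W\le M$ for some $M\ge1$. The comparison principle holds [1, 2]. Its usual proof also applies on vertical strips, with a truncated kernel, with a source on the road, and to functions of exponential growth in $y$.
* Every solution of (1) with bounded, nonnegative, nonzero data converges locally uniformly to the unique positive bounded steady state $W_\infty$, which is independent of $x$ [1, Theorem 2.1].
* For each speed $c\ge2$ there is a KPP wave, unique up to translation and strictly monotone [13]. In the variable of (2) it is $O(|\xi|e^\xi)$ at $-\infty$, so the normalisation in (2) is possible.

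We replace $f$ on $[M,\infty)$ by its tangent at $M$, which does not change $W$. Then $f$ is concave and globally Lipschitz, $f'\le1$, and $0\le g(s)\le C\min(s,s^2)$.

Let $S_t$ be the semigroup of the $x$-independent system linearised at $0$. Put $E_\kappa=(e^{-\kappa y},\mu/\sigma)$. For $\kappa\ge-1/y_0$, substitution shows that $e^{(1+\kappa^2)t}E_\kappa$ is a supersolution. Hence
$$S_tE_\kappa\le e^{(1+\kappa^2)t}E_\kappa.\tag{5}$$

**Lemma 1.** *Let $\kappa_\pm\ge-1/y_0$ and $r>1+\kappa_\pm^2$. Consider two nonnegative solutions for $s\le0$, either of the $x$-independent system or of $v_s=v_{yy}+f(v)$ on $\mathbb R$. If their difference is $O(e^{rs}\sum_\pm e^{-\kappa_\pm y})$, they coincide.*

*Proof.* Compare from time $-\tau$, using $f'\le1$ and (5) or its analogue on $\mathbb R$. The difference at time $s$ is at most $Ce^{-r\tau}\sum_\pm e^{(1+\kappa_\pm^2)(s+\tau)-\kappa_\pm y}$. Let $\tau\to\infty$. ∎

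**Construction of $\mathcal W$.** The pair $e^s\varphi$ solves the linearised system. Let $W_\tau$ solve the $x$-independent nonlinear system with data $\min(e^{-\tau}\varphi,1)$ at time $-\tau$. Then $W_\tau\le\min(e^s\varphi,1)$, so $W_\tau$ decreases with $\tau$.

For small $\varepsilon>0$, the data differ from $e^{-\tau}\varphi$ by $O(e^{-2\tau+\varepsilon y})$, and the nonlinear term is $O(e^{2s+\varepsilon y})$. Duhamel's formula and (5) give
$$0\le e^s\varphi-W_\tau\le C_\varepsilon e^{2s+\varepsilon y}.$$
Thus $\mathcal W=\lim W_\tau$ satisfies (3), and it is unique by Lemma 1.

Comparing initial data shows that $\mathcal W$ is nondecreasing in $s$. By [1, Theorem 2.1] it tends to $W_\infty$. For $h>0$, the difference $w=U(\cdot+h)-U$ is positive near $-\infty$ and satisfies $w'\ge-(\mu+k)w$. So $U$ is strictly increasing.

Next put $Q(\varepsilon,b)=\int_0^be^{-\varepsilon r}dr$. Note that $Q(\varepsilon,b)\sim Q(\varepsilon',b')$ whenever $\varepsilon\sim\varepsilon'$ and $b\sim b'$.

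**Lemma 2.**

*(a) The map $\lambda\mapsto\phi_\lambda$ is continuous from $[0,1]$ to $L^\infty(\mathbb R)$.*

*(b) If $0<\gamma\le\frac12$ and $(1+\gamma)\lambda^2<1$, then $\phi_\lambda(\xi)=e^\xi/(1-\lambda^2)+O(e^{(1+\gamma)\xi})$ on $\mathbb R$.*

*(c) As $\lambda\to1$ and $\xi\to-\infty$ jointly, $\phi_\lambda(\xi)\sim e^\xi Q(1-\lambda^2,|\xi|)$.*

*Proof.* Let $I=e^{-\xi}(\phi-\lambda^2\phi')$. By (2), $I(\xi)=\int_\xi^\infty e^{-r}g(\phi(r))\,dr$. So $I$ decreases and $0\le I\le\min(1,e^{-\xi})$. Solving for $\phi$ gives
$$\phi_\lambda(\xi)=e^\xi\int_0^\infty e^{-(1-\lambda^2)r}I(\xi+\lambda^2r)\,dr.\tag{6}$$
For $\xi\le0$, this implies $\phi_\lambda\le\int_0^\infty e^{-r}\min(1,e^{\xi+r})\,dr=(1+|\xi|)e^\xi$. Therefore
$$|I(\xi)-\mathbf 1_{\xi<0}|\le Ce^{-|\xi|/2}$$
uniformly in $\lambda$. Inserting $1-I\le Ce^{\gamma\xi}$ in (6) gives (b). For $\lambda\ge\frac12$ and $\xi<0$, (6) also gives $e^{-\xi}\phi_\lambda=Q(1-\lambda^2,|\xi|/\lambda^2)+O(1)$. This proves (c), since $Q\to\infty$ in that limit.

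By (6), $e^{-\xi}\phi_\lambda$ decreases, so $0\le\phi_\lambda'\le1$. If $\lambda_n\to\lambda$, any locally uniform limit of $\phi_{\lambda_n}$ is monotone and vanishes at $-\infty$. By dominated convergence it satisfies (6) and the normalisation, so it equals $\phi_\lambda$. Monotonicity makes the convergence uniform. ∎

## 3. Reduction to one dimension

Let $\psi(x)=(1+x^2)^{-p/2}$.

**Lemma 3.** *For $\varepsilon>0$ and all $\lambda\in[0,1]$, we have $W\le C_\varepsilon\psi(x)e^{(1+\lambda^2+\varepsilon)t-\lambda y}$.*

*Proof.* It is standard that $|\psi''|+|(-\partial_{xx})^\alpha\psi|\le C\psi$; see [5, 14]. Hence, for large $R$, the function $\psi(x/R)e^{(1+\lambda^2+\varepsilon)t-\lambda y}$, paired with its trace, is a supersolution of the linearised system. A multiple of it lies above the data. ∎

It follows that
$$m(t)\le\int\min\big(M,\,C_\varepsilon e^{(1+\varepsilon)t}|x|^{-p}\big)dx\le Ce^{\vartheta t}\quad\text{for some }\vartheta<1.\tag{7}$$
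Thus $a$ is finite, positive and $C^1$ on $[0,1]$.

For $\delta>0$, let $W^\delta=(v^\delta,u^\delta)$ solve the $x$-independent system with zero data and with the source $\delta J_0m(t)$ added to the road equation. Let $Z=(Z^v,Z^u)$ solve the linearised version with source $J_0m(t)$. By comparison,
$$0\le W^\delta\le\delta Z\le C\delta e^{(1+\lambda^2)t-\lambda y}\qquad(0\le\lambda\le1).$$

**Lemma 4.** *Let $\eta=\min(\alpha,\frac14)$ and $\varepsilon>0$. For $|X|$ large, $\delta=|X|^{-p}$, and all $t,y\ge0$ and $\lambda\in[0,1]$,*
$$|W(t,X,y)-W^\delta(t,y)|\le C_\varepsilon|X|^{-p-\eta}e^{(1+\lambda^2+\varepsilon)t-\lambda y}.$$

*Proof.* Take $X>0$. Write $-D(-\partial_{xx})^\alpha u=\mathcal Lu+F$, where $\mathcal L$ contains the jumps of length at most $\sqrt X$ and
$$F(t,x)=J_0\int_{|x'-x|>\sqrt X}\frac{u(t,x')-u(t,x)}{|x-x'|^p}\,dx'.$$
We work in the strip $|x-X|\le X^{3/4}$, and use Lemma 3 to compare $F$ with $\delta J_0m$. In units of $\delta e^{(1+\varepsilon)t}$, the errors are:

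* $O(X^{-1/4}+X^{-3\alpha/2})$ from replacing the contribution of $u(t,x')$ on $|x'|\le X^{3/4}$ by $\delta J_0m$;
* $O(X^{-3\alpha/2})$ from $X^{3/4}<|x'|\le X/2$;
* $O(X^{-\alpha})$ from $|x'|>X/2$ and from the term $u(t,x)$.

Hence $|F-\delta J_0m|\le C\delta X^{-\eta}e^{(1+\varepsilon)t}$.

Let $\chi=X^{-\eta}+X^{-3/2}(x-X)^2$. For large $X$ we have $\chi''+\mathcal L\chi\le CX^{-1/2}\le\varepsilon\chi$. Put
$$P=C_1\delta\,\chi(x)\,e^{(1+\lambda^2+\varepsilon)t-\lambda y}.$$
Paired with its trace, $P$ is a supersolution of the linearised system with road operator $\mathcal L$. Its excess in the road equation is at least $P|_{y=0}$. For large $C_1$, this excess dominates $|F-\delta J_0m|$, and $P$ dominates both $W$ and $W^\delta$ outside the strip.

Both solutions vanish in the strip at $t=0$. Since $f'\le1$, comparison gives $W\le W^\delta+P$ and $W^\delta\le W+P$. Set $x=X$. ∎

For fixed $t$ we have $W^\delta=\delta Z+O(\delta^2)$. Consequently
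$$|x|^pW(t,x,y)\to Z(t,y)\quad\text{as }|x|\to\infty.\tag{8}$$

**Lemma 5.** *We have $Z\le C(1+y)(1+t)^{-3/2}e^{t-y^2/4t}$. As $t\to\infty$, uniformly in $0\le y\le2t$,*
$$Z^v\sim a(y/2t)\,(y+y_0)\,t^{-3/2}e^{t-y^2/4t},\qquad Z^u\sim a(0)\,(y_0-1/\nu)\,t^{-3/2}e^t.$$
*Moreover,*
$$2\nu\int_0^\infty e^{-2t}\big(Z^u(t)-Z^v(t,0)\big)dt=4\sqrt\pi\,a(1).\tag{9}$$

*Proof.* Let $K(t)=e^{-t}S_t(0,1)$, so that $Z(t)=J_0\int_0^tm(s)e^{t-s}K(t-s)\,ds$. With Laplace variable $q^2$, the transform of $K$ is
$$\hat K^v=\nu e^{-qy}/d(q),\qquad \hat K^u=(q+\nu)/d(q).$$
Taking $q=1$ gives (9).

The cubic $d(q)=q^3+\nu q^2+\sigma q+\nu(1+k)$ has no zero in $\operatorname{Re}q\ge0$, by the Routh–Hurwitz criterion, since $\sigma>1+k$. So $F(q)=\nu q/d(q)$ and its derivatives are bounded there. Invert the transform along $\operatorname{Re}q=q_0:=y/2t$ and apply Taylor's formula:
$$
K^v=\frac{e^{-y^2/4t}}\pi\int_{\mathbb R}e^{-tr^2}F(q_0+ir)\,dr
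=\frac{e^{-y^2/4t}}{\sqrt{\pi t}}\Big(F(q_0)-\frac{F''(q_0)}{4t}+O(t^{-2})\Big).
$$
The same formula gives $K^u$, with $y=0$ and $F$ replaced by $(1+q/\nu)F$.

It follows that $K\le C(1+y)(1+t)^{-3/2}e^{-y^2/4t}$. For $t\le1$, this uses $F=O(|q|^{-2})$ and the boundedness of $K^u$. Since $F''(0)=-2\nu y_0/d(0)$, we also get, as $t\to\infty$ with $q_0$ bounded,
$$K^v\sim\frac{\nu\,(y+y_0)}{\sqrt{4\pi}\,d(q_0)\,t^{3/2}}e^{-y^2/4t},\qquad K^u\sim\frac{\nu\,(y_0-1/\nu)}{\sqrt{4\pi}\,d(0)\,t^{3/2}}.$$
For fixed $s$, we have $y^2/4(t-s)-y^2/4t=q_0^2s+o(1)$. The claims about $Z$ now follow from (7), the inequality $1+t\le(1+s)(1+t-s)$, and dominated convergence. ∎

## 4. The road and the noncritical waves

We use here that $0<\beta<\infty$, which is proved independently in Lemma 9. Since $e^\ell G_t(x)\le Ct$, for large $t$ we have
$$\Theta=t-\frac{y^2}{4t}-\ell+O(\log(t+\ell))\ \text{ if }y\le3t,\qquad \Theta\le-t\ \text{ if }y\ge3t.\tag{10}$$

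**Proposition 6.** *Let $t\to\infty$ and $\xi\in\mathbb R$.*

*(a) If $y\to\infty$, $y/2t\to\lambda<1$ and $\Theta\to\xi$, then $v(t,x,y)\to\phi_\lambda(\xi)$.*

*(b) If $\Theta_\star(t,x)\to\xi$, then $W(t,x,\cdot)\to\mathcal W(\xi,\cdot)$ locally uniformly.*

*Proof.* In case (b), set $y=\lambda=0$. Let $\delta=|x|^{-p}$. In both cases $\ell/t\to1-\lambda^2>0$, so $|x|$ is exponentially large and the Gaussian term in (4) is negligible. By Lemma 5,
$$
\delta Z^v(t+s,y+y')\to\frac{e^{\xi+(1+\lambda^2)s-\lambda y'}}{1-\lambda^2}\ \text{ in (a)},\qquad
\delta Z(t+s,y')\to e^{\xi+s}\varphi(y')\ \text{ in (b)}.\tag{11}
$$
Apply Lemma 4 with decay rate $y/2t$. Its error is $O(t^{3/2}e^{\varepsilon t}|x|^{-\eta})$, which tends to $0$ for small $\varepsilon$. We may therefore replace $W$ by $W^\delta$.

Put $\lambda'=y/2t$. Lemma 5 and the inequality $-y'^2/4s\le\lambda'^2s-\lambda'y'$ give, for $0\le\tau\le t$ and $y'\geq 0$,
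$$\delta Z^v(t-\tau,y')\le C(1+|y'-y|)(1+\tau)^{3/2}e^{-(1+\lambda'^2)\tau-\lambda'(y'-y)}.$$
Fix $\gamma\in(0,\frac12]$ with $(1+\gamma)\lambda^2<1$. Set $r=(1+\gamma)(1+\lambda^2)-\varepsilon$ and $\kappa_\pm=(1+\gamma)\lambda\pm\varepsilon$. For small $\varepsilon$ these satisfy the hypotheses of Lemma 1, because
$$(1+\gamma)(1+\lambda^2)-1-(1+\gamma)^2\lambda^2=\gamma\big(1-(1+\gamma)\lambda^2\big)>0.$$
Since $g(s)\le Cs^{1+\gamma}$, we obtain $g(v^\delta(t-\tau,y'))\le Ce^{-r\tau}\sum_\pm e^{-\kappa_\pm(y'-y)}$. Duhamel's formula and (5) then give
$$0\le(\delta Z-W^\delta)(t-\tau,y')\le Ce^{-r\tau}\sum_\pm e^{-\kappa_\pm(y'-y)}.$$

By parabolic estimates, the translates of $W^\delta$ by $(t,y)$ converge along a subsequence, for $s\le0$. In case (a) the limit solves the KPP equation on $\mathbb R$. In case (b) it solves the $x$-independent system, because $\delta m(t+s)\to0$ by (7).

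The limit differs from the corresponding right side of (11) by $O(e^{rs}\sum_\pm e^{-\kappa_\pm y'})$. The same is true of $\phi_\lambda(\xi+(1+\lambda^2)s-\lambda y')$, by Lemma 2(b), and of $\mathcal W(\xi+s,y')$, by (3). Lemma 1 identifies the limit. ∎

## 5. The critical frame

Extend $v$ evenly in $y$ and set
$$\omega(s,x,z)=e^zv(s,x,z+2s),\qquad n(s,x,z)=e^zg\big(v(s,x,z+2s)\big).$$
Then $0\le\omega\le Me^z$ and $0\le n\le C\min(\omega,e^{-z}\omega^2)$.

Extended by zero to $s<0$, the function $\omega$ satisfies $(\partial_s-\Delta)\omega=\Xi$, where $\Xi$ is the signed measure
$$\Xi=\Sigma-n,\qquad \Sigma=\omega(0,\cdot)\,\delta_{s=0}+j(s,x)\,\delta_{z=-2s},\qquad j=2\nu e^{-2s}(u-v|_{y=0}).$$
Lemma 3, (8) and (9) give
$$|j|\le Ce^{-s/2}\psi(x),\qquad \lim_{|x|\to\infty}|x|^pj(s,x)=:j_\infty(s),\qquad\int_0^\infty j_\infty\,ds=4\sqrt\pi\,a(1).\tag{12}$$
Duhamel's formula reads
$$\omega(t,x,z)=\int_{s<t}G_{t-s}(x-x')\,G_{t-s}(z-z')\,d\Xi(s,x',z').\tag{13}$$

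We will use the kernel
$$
H_\tau(b,\zeta)=G_\tau(b-\zeta)-G_\tau(b+\zeta)=2G_\tau(\zeta)e^{-b^2/4\tau}\sinh\frac{b\zeta}{2\tau}=-\int_{-b}^b\!\int_0^\zeta G_\tau''(r+r')\,dr'dr.\tag{14}
$$
For $b>0$ and $\zeta\in\mathbb R$, it satisfies
$$|H_\tau(b,\zeta)|\le G_\tau(b-|\zeta|)\min\Big(1,\frac{b|\zeta|}\tau\Big)\le \frac{Cb|\zeta|}{\tau^{3/2}},\qquad\int_0^\infty|H_\tau(b,\zeta)|\,d\tau=\min(b,|\zeta|).\tag{15}$$
We also use the inequality $e^{-r^2/4\tau}\le e^{\pm\theta r+\theta^2\tau}$.

Put $\psi_s=G_s*\psi$. Peetre's inequality gives $C^{-1}(1+s)^{-2}\psi\le\psi_s\le C(1+s)^2\psi$. Convolving the lower bound gives $\psi_{s-s'}\le C(1+s')^2\psi_s$. Splitting the convolution at $|x|/2$ gives $\psi_s(x)\le C\psi(x)$ when $|x|\ge s$.

**Lemma 7.** *Uniformly for $0\le\theta\le\frac18$ and $\Lambda\ge0$,*
$$\omega\le C\psi_s(x)e^{\theta z+\theta^2s},\tag{16}$$
$$\omega\le Me^{-\Lambda}+C\,\frac{(1+|z+\Lambda|)(1+\Lambda)}{(1+s)^{3/2}}\,\psi_s(x)e^{\theta z+\theta^2s}.\tag{17}$$

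*Proof.* Drop $-n$ in (13). The initial term satisfies (16) because $\omega(0,\cdot)\le C\psi e^{\theta z}$. By (12), the road term is at most
$$C\psi_s(x)e^{\theta z+\theta^2s}\int_0^se^{-s'/4}(1+s')^2(s-s')^{-1/2}ds'.$$
The integral is bounded, which proves (16).

For (17) we may assume $s\ge1$ and $z>-\Lambda$. The maximum principle in this half-plane gives
$$\omega\le Me^{-\Lambda}+\int_{s'<s,\ z'>-\Lambda}G_{s-s'}(x-x')H_{s-s'}(z+\Lambda,z'+\Lambda)\,d|\Sigma|.$$
On the support of $\Sigma$ we have $z'\le C$. So by (15), with $\tau=s-s'$,
$$H_\tau\le C\tau^{-1/2}(1+\tau)^{-1}(1+z+\Lambda)(1+\Lambda)e^{\theta(z-z')+\theta^2\tau}.$$
This bounds the compactly supported initial term. For the road term, repeat the previous calculation with the extra factor $(1+s-s')^{-1}$. The time integral is now $O((1+s)^{-3/2})$. ∎

**Lemma 8.** *Let $0\le\theta\le\frac18$, $L=2\theta t$ and $\zeta=z+L$. Suppose that $s\le t$, $R\ge1$, and $\Pi:=e^{L-\theta^2t}\psi_s(x)\le e^{R/8}$. Then*
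$$e^Ln\le Ce^{-(R+|\zeta|)/4}+CR^2e^{\theta R}\,\frac{(1+L)\,\Pi}{(1+s)^{3/2}}\,\mathbf 1_{|\zeta|\le R}.\tag{18}$$
*For $\zeta\le0$, the same bound holds for $e^L\omega$.*

*Proof.* Since $\theta L=2\theta^2t$, we have $e^L\psi_se^{\theta z+\theta^2s}\le\Pi e^{\theta\zeta}$. By (16),
$$e^Ln\le C\min\big(e^\zeta,\ \Pi^2e^{-(1-2\theta)\zeta}\big).\tag{19}$$
This is $O(e^{-|\zeta|/2})$ for $|\zeta|\ge R$. Likewise $e^L\omega\le Me^\zeta$ covers $\zeta\le-R$. For $|\zeta|\le R$, use $n\le C\omega$ and (17) with $\Lambda=L+R$. ∎

From now on $\gamma=\alpha/8$.

**Lemma 9.** *The limit defining $\beta$ exists, and*
$$\int(1+s+|x|)^\gamma(1+|z|)^3\,d|\Xi|<\infty,\qquad\int d\Xi=0,\qquad\int z\,d\Xi=4\sqrt\pi\,\beta>0.$$

*Proof.* Apply Lemma 8 with $\theta=0$ and $R=20\log(2+s+|x|)$. Use $R^6\le C(1+s+|x|)^\gamma$ and $\int(1+s+|x|)^{2\gamma}\psi_s\,dx\le C(1+s)^{2\gamma}$. Since $2\gamma<\frac14$, we get
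$$\iint(1+s+|x|)^\gamma(1+|z|)^3n\,dx\,dz+\iint_{z<0}|z|\,\omega\,dx\,dz+\int\omega(s,x,0)\,dx\le \frac C{(1+s)^{5/4}}.\tag{20}$$
Together with (12), this proves the moment bound.

Integrating (13) in $x$ at $z=0$ gives
$$\sqrt{4\pi t}\int_{s<t}G_{t-s}(z)\,d\Xi=\sqrt{4\pi t}\int\omega(t,x,0)\,dx=O(t^{-3/4}).$$
On the left, the times $s>t/2$ contribute $O(t^{-1/4})$, by (12) and (20). The rest tends to $\int d\Xi$ by dominated convergence. Hence $\int d\Xi=0$.

By (13), $\iint z\,\omega(t)\,dx\,dz=\int_{s<t}z\,d\Xi$. The region $z<0$ is negligible by (20). So $\beta$ exists and $4\sqrt\pi\,\beta=\int z\,d\Xi$.

It remains to prove positivity. By the strong maximum principle, $\omega(1,\cdot)>0$ in $\{z>0\}$. Let $w$ solve the Dirichlet heat equation in $\{z>0\}$ for $s\ge1$, with nonzero compactly supported data $0\le w(1)\le\omega(1)$. Then $e^{-z}w\le Cs^{-2}$.

For large $C'$, the function $e^{-C'(1-1/s)}w$ is therefore a subsolution of $\omega_s-\Delta\omega=-e^zg(e^{-z}\omega)$. So $\omega\ge e^{-C'}w$ in $\{z>0\}$. Since $\iint zw\,dx\,dz$ is a positive constant, $\beta>0$. ∎

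## 6. The critical part of the front

Suppose that $t\to\infty$, $y/2t\to1$ and $\Theta=o(t)$. By (10), $\ell=o(t)$. Define
$$\theta=1-\sqrt{1-\ell/t},\qquad L=2\theta t,\qquad b=y-2t+L.$$
Then $\theta\to0$, $\ell=L-\theta^2t$, and $L\sim\ell\to\infty$. Formula (4) becomes
$$e^\Theta\sim2t^{-3/2}e^{-(1-\theta)b-b^2/4t}\big(a(1)L+\beta e^\ell G_t(x)\big).\tag{21}$$
In particular, $\Theta=-(1+o(1))b+O(\log t)$.

**Proposition 10.** *If $t\to\infty$, $y/2t\to1$ and $-\Theta\sim t^{1/20}$, then*
$$v(t,x,y)\sim e^\Theta Q(\ell/t,-\Theta).$$

*Proof.* Here $b\sim t^{1/20}$. Passing to a subsequence, we are in one of two cases.

* **Case A:** $\rho^2\le160\,t\log t$. Then $L=O(\log t)$, $L-\ell\to0$ and $\theta b\to0$.
* **Case B:** $\rho^2>160\,t\log t$. Then $|x|\sim\rho$, $e^{-\rho^2/16t}\le\rho^{-10}$ and $e^\ell G_t(x)\to0$.

We have $Q(\ell/t,-\Theta)\sim Q(2\theta,b)=e^{-\theta b}\sinh(\theta b)/\theta$. By (21), in both cases the claim is equivalent to
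$$e^bv\sim\mathcal M:=\mathcal M_1+\mathcal M_2,$$
where
$$\mathcal M_1=4a(1)\,t^{-1/2}\sinh(\theta b),\qquad \mathcal M_2=2\beta\,b\,t^{-3/2}e^\ell G_t(x).$$
Since $\mathcal M_1\ge2a(1)\,bLt^{-3/2}$, errors of size $O(t^{-2})$ are negligible.

Subtract (13) at $z=-L-b$ from (13) at $z=-L+b$. Because $e^L\omega(t,x,-L-b)\le Me^{-b}$, this gives the reflection identity
$$e^bv(t,x,y)=e^L\int_{s<t}G_{t-s}(x-x')\,H_{t-s}(b,\zeta)\,d\Xi(s,x',z)+O(e^{-b}),\qquad\zeta=z+L.\tag{22}$$

Put $T=t^{1/10}$ and $\kappa=\gamma/1600$. We split the integral into three regions.

* The *inner* region is $\{s\le T,\ |x'|\le\kappa\rho\}$ in Case A, and $\{s<t,\ |x'|\le\kappa\rho\}$ in Case B. It contains the initial data.
* The *outer* region is $\{s\le T,\ |x'|>\kappa\rho\}$.
* The *late* region is the rest. It lies in $\{s>T\}$.

**Step 1: the inner region contributes $\mathcal M_2+o(\mathcal M)$.**

In Case B we have $|x-x'|\ge\rho/2$. With $\tau=t-s$, the kernel in (22) is at most $C\tau^{-1}e^{-\rho^2/16\tau}\le C\rho^{-10}$. Also $e^L\le\rho^{2p}\le\rho^6$, and $|\Xi|$ is finite. The contribution is thus $O(t^{-2})$, while $\mathcal M_2=o(\mathcal M_1)$.

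In Case A, first take $s,|x'|\le T$. Direct expansion, using the last expression in (14), gives
$$G_{t-s}(x-x')=G_t(x)\big(1+O(t^{-1/3})\big),$$
$$H_{t-s}(b,\zeta)=\frac b{\sqrt{4\pi}\,t^{3/2}}\Big(\zeta+O\big(t^{-1/3}(1+|\zeta|)^3\big)\Big).$$
By Lemma 9, the error terms integrate to $O(t^{-1/3}L^3)$, and
$$\int_{s,|x'|\le T}(z+L)\,d\Xi=4\sqrt\pi\,\beta+O(LT^{-\gamma}).$$
Here the identity $\int d\Xi=0$ removes the term of order $L$. This part therefore contributes $\mathcal M_2(1+o(1))$.

For $s\le T$ and $T<|x'|\le\kappa\rho$, we have
$$G_{t-s}(x-x')\le CG_t(x)e^{\kappa\rho^2/2t}\le CT^{\gamma/2}G_t(x).$$
By (15) and Lemma 9, this part contributes $O(\mathcal M_2LT^{-\gamma/2})=o(\mathcal M_2)$.

Applying the same bounds for $G$ to the convolution $G_t*\psi$ gives, in both cases,
$$\psi_t(x)\le C\big(G_t(x)+\rho^{-p}\big).\tag{23}$$

**Step 2: the outer region contributes $\mathcal M_1+o(\mathcal M)$.**

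In this region $|x'|\ge s$, so $\Pi=e^\ell\psi_s(x')\le C$. Use (19), and also (18) with $R=C+8\log(1+s)$. Since $\theta\to0$, they give
$$\int|\zeta|\,e^Ln\,dz\le C\min\big(1,\ L(1+s)^{-5/4}\big).$$
By (15), the contribution of $n$ is $O(bt^{-3/2}L^{4/5})=o(\mathcal M_1)$.

The road source contributes
$$e^{L-\ell}H_t(b,L)\int_0^T\frac{H_{t-s}(b,L-2s)}{H_t(b,L)}\Big[\rho^p\!\int_{|x'|>\kappa\rho}G_{t-s}(x-x')\,j(s,x')\,dx'\Big]ds.\tag{24}$$
By (14), the prefactor is equivalent to $(\pi t)^{-1/2}\sinh(\theta b)$.

Consider the ratio in (24), again using (14). The factor $G_{t-s}(L-2s)/G_t(L)$ is at most $Ce^{2\theta s}$ and tends to $1$ for fixed $s$. The argument of $\sinh$ differs from $\theta b$ by at most $2bs/t=4s\theta b/L$, which tends to $0$ uniformly for $s\le T$. Since $\coth r\le1+1/r$, the ratio of the $\sinh$ factors is $1+o(1)+O(s/L)$. Thus the whole ratio tends to $1$ for fixed $s$, and is $O((1+s)e^{s/4})$.

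By (12), the bracket in (24) is $O(e^{-s/2})$. If $|x|/\sqrt t\to\infty$, it tends to $j_\infty(s)$. Dominated convergence and (12) then show that (24) is equivalent to $\mathcal M_1$.

If instead $|x|/\sqrt t$ is bounded, then (24) is $O(\mathcal M_1)$. In that case $\mathcal M_1=o(\mathcal M_2)$, because $e^\ell G_t(x)\ge ct^\alpha$ and $L=O(\log t)$.

**Step 3: the late region contributes $o(\mathcal M)$.**

For $\tau\le t$ we have $e^L|H_\tau(b,L-2s)|\le C\tau^{-1/2}e^{\ell+\theta b+2\theta s}$. So the road source contributes at most
$$Ce^{\theta b}e^\ell\psi_t(x)\int_T^te^{-s/4}(1+s)^2(t-s)^{-1/2}ds.$$
This is $O(t^{-2})$, by (23) and $b=o(T)$.

In both cases, $\Pi=e^\ell\psi_s(x')\le Ct^3$ throughout the late region. Apply (18) with $R=32\log t$, so that $e^{\theta R}=t^{o(1)}$. Integrating over the late values of $x'$ gives
$$\int G_{t-s}(x-x')\,e^Ln\,dx'\le Ct^{-8}e^{-|\zeta|/4}+t^{o(1)}Le^\ell\psi_t(x)\,s^{-3/2}\mathbf 1_{|\zeta|\le R}.$$
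Multiply by $|H_{t-s}(b,\zeta)|$ and integrate in $s$ and $\zeta$. For the second term with $s\le t/2$, use the pointwise bound in (15). Everywhere else use the integral identity in (15). The result is at most
$$Ct^{-8}+t^{o(1)}Le^\ell\psi_t(x)\,t^{-3/2}\big(bT^{-1/2}+1\big).$$
Here $bT^{-1/2}=O(1)$. By (23), in both cases $Le^\ell\psi_t(x)\le t^{o(1)}\big(L+e^\ell G_t(x)\big)$. The contribution is therefore at most $t^{o(1)}\mathcal M/b=o(\mathcal M)$.

Inserting the three steps in (22) proves the proposition. ∎

**Proposition 11.** *If $t\to\infty$, $y/2t\to1$ and $\Theta(t,x,y)\to\xi\in\mathbb R$, then $v(t,x,y)\to\phi_1(\xi)$.*

*Proof.* Let $\lambda_*=\sqrt{1-\ell/t}$, $c=\lambda_*+1/\lambda_*$ and $N=t^{1/20}$. Then $\lambda_*\to1$, and $y=2\lambda_*t+O(\log t)$ by (21). For points $(t',x',y')$, set
$$w=y'-y-c(t'-t),\qquad \Theta_0=\Theta(t,x,y)-\lambda_*w,\qquad \Phi=\phi_{\lambda_*}(\Theta_0).$$
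The function $\Phi$ is an exact travelling wave. Consider the box
$$t-N^4\le t'\le t,\qquad|x'-x|\le N^3,\qquad|w|\le N,$$
which lies in the field.

We claim that $\Theta(t',x',y')-\Theta_0\to0$ uniformly in the box. The function $t'-y'^2/4t'$ has gradient $(1+\lambda_*^2,-\lambda_*)+O(t^{-1}\log t)$ at $(t,y)$. Its Hessian is $O(1/t)$, and the box has diameter $O(t^{1/5})$. So its increments agree with those of $\Theta_0$ up to $o(1)$. The other factors in (4) vary by a factor $1+o(1)$. For the Gaussian term this holds when $|x|\le t^{2/3}$; otherwise that term is negligible throughout the box. This proves the claim.

Proposition 10 applies to any sequence of points on the face $w=N$. Together with Lemma 2(c), it shows that $v/\Phi\to1$ uniformly on that face.

Fix $\varepsilon\in(0,1)$. By concavity, $(1+\varepsilon)\Phi$ is a supersolution and $(1-\varepsilon)\Phi$ is a subsolution. Put
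$$h_+=e^{cw/2}\big(v-(1+\varepsilon)\Phi\big),\qquad h_-=e^{cw/2}\big((1-\varepsilon)\Phi-v\big).$$
Use the coordinates $(t',x',w)$. Since $f'\le1$, wherever $h_\pm>0$ we have
$$\partial_{t'}h_\pm-\Delta h_\pm\le(1-c^2/4)h_\pm\le0.$$
For large $t$, we have $h_\pm\le0$ on $w=N$, $h_\pm\le Me^{-N}$ on $w=-N$, and $h_\pm\le Me^{2N}$ throughout the box. The function
$$Me^{-N}+4Me^{2N}\cos\frac wN\,\Big(e^{-(t'-t+N^4)/N^2}+e^{-N^2}\cosh\frac{x'-x}N\Big)$$
is a positive solution of the heat equation in the box. It dominates $h_\pm$ on the parabolic boundary, hence everywhere in the box.

At $(t',x',w)=(t,x,0)$ this function tends to $0$. As $\varepsilon$ is arbitrary, $v(t,x,y)-\phi_{\lambda_*}(\Theta)\to0$. Lemma 2(a) completes the proof. ∎

## 7. Proof of the Theorem and the Corollary

The assertions about $a$ and $\beta$ follow from (7) and Lemma 9. By Propositions 6 and 11, together with (10) and Lemma 2(a), statements (i) and (ii) hold along sequences with bounded phase. It remains to treat phases tending to $\pm\infty$.

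**Part (i).** If $\Theta_\star\to-\infty$, Lemmas 4 and 5 give $W(t,x,\cdot)\to0$ locally uniformly.

Suppose $\Theta_\star\to+\infty$. We must show that $W(t,x,\cdot)\to W_\infty$ locally uniformly. For bounded $x$, this is [1, Theorem 2.1].

If $|x|\to\infty$, choose $t^*\to\infty$ with $\Theta_\star(t^*,x)=0$. Then $t-t^*\to\infty$, and $v(t^*,x,1)\to V(0,1)>0$ by Proposition 6(b). By interior gradient estimates, $W(t^*,x+\cdot,\cdot)$ lies between a fixed nonzero nonnegative datum and $(M,M)$. The solutions with these two data both converge to $W_\infty$, and comparison concludes.

**Part (ii).** We use the following form of the hair-trigger effect [13]:

> If $s\ge1$, $y\to\infty$, $s'-s\to\infty$ and $\liminf v(s,x,y)>0$, then $v(s',x,y)\to1$.

For the lower bound, use interior gradient estimates and compare with the Dirichlet KPP problem in a large ball centred at $(x,y)$. Its solution converges to a positive steady state, whose value at the centre tends to $1$ with the radius. For the upper bound, any limit of translates of $v$ by $(s',x,y)$ is a bounded entire solution in $\mathbb R^2$. Such a solution is at most $1$, by comparison with the ODE.

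Differentiating (4) shows that $\partial_t\Theta\ge\frac12$ for all $t\ge t_0$, uniformly in $(x,y)$. It also shows that $\partial_t\Theta\le C$ when $y\le3t$. For the upper bound, note that when $|x|\ge t$ the Gaussian term has relative weight $O(|x|^pe^{-|x|/4})$.

Let $t,y\to\infty$ with $\Theta\to\pm\infty$. There is a unique $t^*\ge t_0$ with $\Theta(t^*,x,y)=0$. It tends to infinity because $y$ does, and $y\le(2+o(1))t^*$ by (10). The bounds on $\partial_t\Theta$ give $t-t^*\to\pm\infty$. By the bounded-phase case, $v(t^*,x,y)$ stays in a compact subset of $(0,1)$.

If $\Theta\to+\infty$, the hair-trigger effect gives $v(t,x,y)\to1$. If $\Theta\to-\infty$, then $v(t,x,y)\to0$, since otherwise the same effect would force $v(t^*,x,y)\to1$ along a subsequence. By Lemma 2(a), $\phi_{\lambda(t,y)}(\Theta)$ has the same limits. This proves the Theorem. ∎

**The Corollary.** If $u(t,x)=h$, part (i) gives $\Theta_\star\to U^{-1}(h)$, which is the first formula. If $v(t,x,y)=h$ and $y\to\infty$, part (ii) gives $\Theta-\xi_{\lambda(t,y)}\to0$.

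In items 1 and 2, (10) gives $\ell/t\to1-\lambda^2$, with $\lambda=0$ in item 1. The Gaussian term in (4) is then negligible.

In items 3 and 4, (10) gives $y=2t+O(\log t)$, so $t-y^2/4t=2t-y+o(1)$. The first term in the bracket of (4) dominates in item 3, and the second dominates in item 4.

Substitution in (4) gives the four formulas. ∎
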